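\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ret}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unexpected retractions in direct powers]{Unexpected retractions in direct powers of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
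The stability problem asks whether all automorphisms of a direct product of graphs come from its factors. We study the corresponding problem for non-invertible maps, which goes back to Larose and Tardif. We determine all homomorphisms $\Gamma^k\to\Gamma$ for every non-bipartite vertex-transitive core $\Gamma$. In particular, such a core is projective if and only if it is prime, as was previously known for vertex-primitive cores. We also prove that a connected non-bipartite twin-free prime graph is strongly projective if it is edge-transitive or if each of its edges is reversed by an automorphism; this covers Cayley graphs on abelian groups. As applications, we extend a Hedetniemi-type theorem of Larose and Tardif to all prime vertex-transitive cores, and we determine, under the Strong Exponential Time Hypothesis, the optimal dependence on treewidth of the homomorphism problem for every vertex-transitive target. Two examples show that vertex-transitivity alone does not suffice in these projectivity theorems.
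\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and undirected. They have no multiple edges, and loops are allowed unless excluded. We write $x\sim y$ for adjacency and $N(x)$ for the neighborhood of $x$, and we compose maps from right to left.

In the \emph{direct product} $\Gamma\times\Sigma$, two vertices $(u,i)$ and $(v,j)$ of $V(\Gamma)\times V(\Sigma)$ are adjacent when $u\sim v$ and $i\sim j$. The product of $k$ copies of $\Gamma$ is denoted by $\Gamma^k$. A graph of order greater than $1$ is \emph{prime} if it is not a product of two graphs of smaller order. A graph is \emph{twin-free} if distinct vertices have distinct neighborhoods, and it is a \emph{core} if all its endomorphisms are automorphisms.

A pair $(\Gamma,\Sigma)$ is \emph{stable} if $\Aut(\Gamma\times\Sigma)=\Aut(\Gamma)\times\Aut(\Sigma)$, and $\Gamma$ is stable if $(\Gamma,K_2)$ is~\cite{MSZ1989,QXZZ2021}. The automorphisms of a connected non-bipartite twin-free graph can be read off from its prime factorization~\cite[Chapter~8]{HIK2011}. For pairs with a bipartite member, Wang, Qin and Xia~\cite{WQX2025} conjectured a reduction to the stability of a single graph; see~\cite{GLX2025,Wang2026,WG2026} for related results. The present paper asks whether the prime factorization also controls the \emph{non-invertible} maps between products. The Cartesian skeleton, which is the main tool of~\cite{GLX2025,WQX2025}, is not available here, because homomorphisms do not preserve it.

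\begin{definition}\label{def:expected}
Let $\Gamma$ be a connected non-bipartite twin-free graph with prime factorization $\Gamma=\Gamma_1\times\cdots\times\Gamma_m$ and coordinate maps $\pr_i\colon\Gamma\to\Gamma_i$. A \emph{retraction} of $\Gamma^k$ is a homomorphism $f\colon\Gamma^k\to\Gamma$ with $f(x,\dots,x)=x$ for all $x$. It is \emph{expected} if there are indices $l(1),\dots,l(m)$ such that
\[
\pr_i f(x_1,\dots,x_k)=\pr_i(x_{l(i)})\quad\text{for all $i$ and all $x_1,\dots,x_k$}.
\]
The graph $\Gamma$ is \emph{projective} if every retraction of every power $\Gamma^k$ is one of the projections $\pi_l\colon(x_1,\dots,x_k)\mapsto x_l$.
\end{definition}

Retractions are also known as idempotent polymorphisms. Since there are $k^m$ expected retractions of $\Gamma^k$, a projective graph is prime. The converse was raised in 2001 by Larose and Tardif~\cite[Problem~2]{LT2001}, and Okrasa and Rz\k{a}\.zewski stated it for cores as follows.

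\begin{conjecture}[{\cite[Conjecture~1]{OR2021}}]\label{conj}
Every connected non-bipartite prime core is projective.
\end{conjecture}

Projectivity is the hypothesis under which several theorems on colorings extend from complete graphs to other targets; see~\cite{LT2000,NZ2004,OR2021}. It has a stronger form, in which a second graph enters as it does in the stability of pairs. Following Larose~\cite{Larose2002a}, call $\Gamma$ \emph{strongly projective} if, for every connected graph $\Sigma$ of order at least $2$, every homomorphism $f\colon\Gamma^k\times\Sigma\to\Gamma$ satisfying $f(x,\dots,x,y)=x$ is the projection to one of the $k$ copies of $\Gamma$.

\begin{question}[\cite{Larose2002a,Larose2002b}]\label{que}
Which projective graphs are strongly projective?
\end{question}

We call a graph \emph{edge-reversible} if the two ends of each edge are interchanged by some automorphism. Arc-transitive graphs are edge-reversible, and so are Cayley graphs whose connection set consists of involutions. The same holds for Cayley graphs whose connection set is closed under conjugation, where $z\mapsto xz^{-1}y$ interchanges $x$ and $y$. In particular it holds for all Cayley graphs on abelian groups. Our main result is the following.

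\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected non-bipartite twin-free graph without loops. Then the following statements hold:
\begin{enumerate}[\rm(a)]
\item\label{main-a} Suppose that $\Gamma$ is a vertex-transitive core. Then every retraction of every power of $\Gamma$ is expected. In particular, $\Gamma$ is projective if and only if it is prime.
\item\label{main-b} Suppose that $\Gamma$ is edge-transitive or edge-reversible. Then every retraction of every power of $\Gamma$ is expected. Moreover, $\Gamma$ is strongly projective if and only if it is prime.
\end{enumerate}
\end{theorem}

Statement~\eqref{main-a} proves Conjecture~\ref{conj} for all vertex-transitive graphs; we make no claim about cores that are not vertex-transitive. It also determines every homomorphism between powers of such a core, and so extends the classical description of $\Aut(\Gamma^k)$ to all endomorphisms.

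\begin{corollary}\label{cor:hom}
Let $\Gamma$ be a non-bipartite vertex-transitive core without loops, with prime factorization $\Gamma_1\times\cdots\times\Gamma_m$. Then the homomorphisms $\Gamma^k\to\Gamma$ are precisely the $k^m|\Aut(\Gamma)|$ maps
\[
(x_1,\dots,x_k)\mapsto\big(\sigma_1\pr_1(x_{l(1)}),\dots,\sigma_m\pr_m(x_{l(m)})\big),
\]
where $\sigma_i\in\Aut(\Gamma_i)$ and $1\leq l(i)\leq k$.
\end{corollary}

The closest earlier results concern graphs with a primitive automorphism group. Larose and Tardif~\cite{LT2000} proved that the prime ones are projective, and Larose~\cite{Larose2002a,Larose2002b} proved strong projectivity for prime vertex-primitive cores and for non-bipartite distance-transitive graphs of diameter at least $3$. Projectivity is known for some further explicit families~\cite{Larose2002b,LT2001,LT2002} and for almost all graphs~\cite{LN2004}, and Conjecture~\ref{conj} has been verified up to order $7$~\cite{BCL2024}. Theorem~\ref{thm:main} removes the primitivity assumption.

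We give two applications. Recall that $\Gamma$ is a \emph{retract} of $\Sigma$ if there are homomorphisms $s\colon\Gamma\to\Sigma$ and $r\colon\Sigma\to\Gamma$ with $rs=\id$. A complete graph which is a retract of a product of connected graphs is a retract of a factor. This case of Hedetniemi's conjecture is due to Duffus, Sands and Woodrow~\cite{DSW1985} and Welzl~\cite{Welzl1984}, and the main theorem of~\cite{LT2000} extends it to vertex-primitive cores. We obtain an exact criterion.

\begin{theorem}\label{thm:retract}
Let $\Gamma$ be as in statement~\eqref{main-a} or~\eqref{main-b} of Theorem~$\ref{thm:main}$. Then $\Gamma$ is prime if and only if, whenever $\Gamma$ is a retract of a direct product of connected graphs, it is a retract of one of the factors.
\end{theorem}

Let $\textsc{Hom}(\Gamma)$ be the problem of deciding whether an input graph has a homomorphism to $\Gamma$. Okrasa and Rz\k{a}\.zewski~\cite{OR2021} found its optimal dependence on treewidth under the Strong Exponential Time Hypothesis (SETH), assuming Conjecture~\ref{conj} and a second conjecture related to Question~\ref{que}. For vertex-transitive targets we remove both assumptions. The targets excluded below give problems solvable in polynomial time.

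\begin{theorem}\label{thm:seth}
Let $\Gamma$ be a non-bipartite vertex-transitive graph without loops, and let $q$ be the largest order of a prime factor of its core. On graphs of order $n$ given with a tree decomposition of width $w$, the problem $\textsc{Hom}(\Gamma)$ can be solved in time $q^wn^{O(1)}$. Unless SETH fails, it cannot be solved in time $(q-\varepsilon)^wn^{O(1)}$ for any $\varepsilon>0$.
\end{theorem}

Finally, the core hypothesis cannot be dropped from Theorem~\ref{thm:main}\,\eqref{main-a}, and its conclusion cannot be improved to that of Theorem~\ref{thm:main}\,\eqref{main-b}.

\begin{theorem}\label{thm:sharp}
The following statements hold:
\begin{enumerate}[\rm(a)]
\item\label{sharp-a} There is a connected non-bipartite twin-free prime vertex-transitive graph of order $60$, without loops, that is not projective.
\item\label{sharp-b} There is a non-bipartite prime vertex-transitive core that is not strongly projective.
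\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:pre} collects standard facts. In Section~\ref{sec:TF} we introduce two-fold retractions and reduce the problem to showing that certain retractions, called neutral, are projections. In Section~\ref{sec:ideal} we use transitivity to find a quotient on which every retraction acts as a projection. Section~\ref{sec:proof} passes from this quotient to the whole graph and proves Theorem~\ref{thm:main}. Theorems~\ref{thm:retract}--\ref{thm:sharp} are proved in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

Write $[h]=\{1,\dots,h\}$. The \emph{rank} of a map is the size of its image, and its \emph{kernel} is the relation of having the same image. For a map $f(x,\by)$ of several variables, the maps $f_\by\colon x\mapsto f(x,\by)$ are its \emph{slices}. If $f$ and $g$ are homomorphisms $\Gamma\times\Omega\to\Gamma$, then so is the map with slices $f_\omega g_\omega$. For an equivalence relation $\alpha$ on $V(\Gamma)$, the graph $\Gamma/\alpha$ has the classes as vertices, two of them being adjacent if they contain adjacent vertices.

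A product of connected non-bipartite graphs is connected and non-bipartite, so any two of its vertices are joined by a walk of even length. Its product with $K_2$ is connected. The next lemma shows that Definition~\ref{def:expected} does not depend on the chosen factorization.

\begin{lemma}[{\cite[Theorem~8.15]{HIK2011}}]\label{lem:factor}
Every isomorphism between two direct products of connected non-bipartite twin-free prime graphs is given by a bijection between the two lists of factors together with isomorphisms between corresponding factors.
\end{lemma}

The following rigidity property is due to Larose and Tardif~\cite{LT2001}.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ be regular and twin-free, let $\Omega$ be connected, and let $f\colon\Gamma\times\Omega\to\Gamma$ be a homomorphism. If one slice of $f$ is the identity, then all are.
\end{lemma}

\begin{proof}
If $f_\omega=\id$ and $\omega'\sim\omega$, then $N(x)\subseteq N(f_{\omega'}(x))$ for all $x$, and so $f_{\omega'}=\id$.
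\end{proof}

We recognize products by a standard criterion; compare~\cite{CJT1964} and~\cite[Lemma~3.1]{GLX2025}.

\begin{lemma}\label{lem:product}
Let $\alpha$ and $\beta$ be equivalence relations on $V(\Gamma)$ whose intersection is equality, and let $f\colon\Gamma^2\to\Gamma$ be a homomorphism with $x\mathrel{\alpha}f(x,y)\mathrel{\beta}y$ for all $x$ and $y$. Then the natural map $\Gamma\to\Gamma/\alpha\times\Gamma/\beta$ is an isomorphism.
\end{lemma}

\begin{proof}
The map is a homomorphism. It is bijective, as $f(x,y)$ is the unique vertex in both the $\alpha$-class of $x$ and the $\beta$-class of $y$. An edge of the product is represented by some $x\sim x'$ and $y\sim y'$, and then $f(x,y)\sim f(x',y')$.
\end{proof}

Every graph $\Gamma$ has an induced subgraph $\Delta$, unique up to isomorphism, which is a core and admits a homomorphism $r\colon\Gamma\to\Delta$ fixing $\Delta$ pointwise. It is called \emph{the core} of $\Gamma$; see~\cite[Chapter~6]{GR2001}.

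\begin{lemma}\label{lem:core}
Let $\Delta$ be the core of a non-bipartite vertex-transitive graph $\Gamma$ without loops. Then the following statements hold:
\begin{enumerate}[\rm(a)]
\item\label{core-a} $\Delta$ is connected, non-bipartite, twin-free and vertex-transitive. It is arc-transitive if $\Gamma$ is.
\item\label{core-b} The prime factors $\Delta_1,\dots,\Delta_m$ of $\Delta$ are connected non-bipartite vertex-transitive cores without loops, and $\Aut(\Delta)=\Aut(\Delta_1)\times\cdots\times\Aut(\Delta_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\in\Aut(\Gamma)$ the map $r\gamma|_\Delta$ is an automorphism of $\Delta$, which gives the transitivity assertions. A core has neither twins nor two isomorphic components, and a non-bipartite graph has no homomorphism to a bipartite one. This proves~\eqref{core-a}.

Each $\Delta_i$ is connected and non-bipartite. Its endomorphisms extend to $\Delta$, so it is a core, and having order greater than $1$ it has no loop. If two factors were isomorphic, then copying one coordinate into the other would give a non-injective endomorphism of $\Delta$. Hence Lemma~\ref{lem:factor} gives the formula for $\Aut(\Delta)$, and each $\Delta_i$ is vertex-transitive.
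\end{proof}

\section{Two-fold retractions and characters}\label{sec:TF}

Let $X$ be a connected graph with at least two vertices, and let $X^{[k]}$ be the component of $X^k$ containing the diagonal. Thus $X^{[k]}=X^k$ if $X$ is non-bipartite, while $X^{[k]}$ has vertex set $U^k\cup W^k$ if $X$ is bipartite with parts $U$ and $W$. Let $\Ret(X)$ be the set of all homomorphisms $f\colon X^{[k]}\to X$, for all $k\geq1$, such that $f(x,\dots,x)=x$. We again call them retractions, and we call $k$ the \emph{arity} of $f$. In the bipartite case, $f(U^k)=U$ and $f(W^k)=W$. The set $\Ret(X)$ contains the projections. It is closed under conjugation by $\Aut(X)$ and under the composition $f(g_1,\dots,g_k)$, where $g_1,\dots,g_k$ have a common arity.

For non-bipartite $\Gamma$, a member of $\Ret(\Gamma\times K_2)$ is a pair $(f_0,f_1)$ of maps $V(\Gamma)^k\to V(\Gamma)$ such that $f_i(x,\dots,x)=x$ and
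\[
\bx\sim\by\ \Rightarrow\ f_0(\bx)\sim f_1(\by).
\]
By analogy with the two-fold automorphisms of~\cite{LMS2015}, we call such a pair a \emph{TF-retraction}. The \emph{diagonal} pairs $(f,f)$ correspond to the members of $\Ret(\Gamma)$.

\begin{definition}\label{def:character}
A \emph{character} of $X$ is a map $\xi$ assigning an index $\xi(f)\in[k]$ to each $f\in\Ret(X)$ of arity $k$, such that
\[
\xi(\pi_l)=l\ \text{ and }\ \xi(f(g_1,\dots,g_k))=\xi(g_{\xi(f)}).
\]
A retraction $t$ is \emph{neutral} if $\xi(t)=1$ for every character $\xi$. The graph $X$ is \emph{separated} if every neutral retraction is a first projection.
\end{definition}

Characters are the clone homomorphisms to projections familiar from constraint satisfaction; see~\cite{BJK2005}. Any map $\Ret(X)\to\Ret(Y)$ preserving arities, projections and composition sends neutral retractions to neutral ones, because each character of $Y$ pulls back to a character of $X$. We use this for conjugation by automorphisms, for restriction to a subgraph preserved by all retractions, and for the map $f\mapsto(f,f)$.

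\begin{lemma}\label{lem:determine}
Let $X$ be separated, and let $f,g\in\Ret(X)$ have the same arity. If $\xi(f)=\xi(g)$ for every character $\xi$, then $f=g$.
\end{lemma}

\begin{proof}
By permuting variables, we see that a retraction on which every character has value $l$ equals $\pi_l$. Let $f^{(l)}(z,x)=f(x,\dots,x,z,x,\dots,x)$, with $z$ in position $l$. Evaluating characters gives the identities
\[
f^{(l)}(g(x_1,\dots,x_k),x_l)=x_l\ \text{ and }\ f\big(f^{(1)}(z,x_1),\dots,f^{(k)}(z,x_k)\big)=z.
\]
Substitute $z=g(x_1,\dots,x_k)$ in the second and apply the first.
\end{proof}

\begin{proposition}\label{prop:separated}
Let $\Gamma$ be a connected non-bipartite twin-free graph without loops. Then the following statements hold:
\begin{enumerate}[\rm(a)]
\item\label{sep-a} If $\Gamma$ is separated, then every member of $\Ret(\Gamma)$ is expected.
\item\label{sep-b} If $\Gamma\times K_2$ is separated, then so is $\Gamma$. If in addition $\Gamma$ is prime, then it is strongly projective.
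\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{sep-a} First let $f\in\Ret(\Gamma)$ be binary. By Lemma~\ref{lem:determine},
\[
f(f(x,y),z)=f(x,z)=f(x,f(y,z)).
\]
Write $x\mathrel{\alpha}x'$ if $f(x,\cdot)=f(x',\cdot)$, and $y\mathrel{\beta}y'$ if $f(\cdot,y)=f(\cdot,y')$. Then $x\mathrel{\alpha}f(x,y)\mathrel{\beta}y$. If $x$ and $x'$ are related by both $\alpha$ and $\beta$, then $x=f(x,x)=f(x',x')=x'$. By Lemma~\ref{lem:product} we may identify $\Gamma$ with $\Gamma/\alpha\times\Gamma/\beta$, and $f(x,y)$ takes its first coordinate from $x$ and its second from $y$. Factorizing both quotients into primes and applying Lemma~\ref{lem:factor}, we see that $f$ is expected.

Let $d(x_1,\dots,x_m)=(\pr_1(x_1),\dots,\pr_m(x_m))$, so that $d\in\Ret(\Gamma)$. We have shown that each binary retraction is a composite of $d$ with projections. Thus $\xi(d)$ determines a character $\xi$ on binary retractions. It then determines $\xi(f)$ for every $f$, since $\xi(f)=l$ if and only if $\xi(f^{(l)})=1$. So for $f$ of arity $k$ there is a map $l\colon[m]\to[k]$ with $\xi(f)=l(\xi(d))$ for all $\xi$. By Lemma~\ref{lem:determine}, $f=d(\pi_{l(1)},\dots,\pi_{l(m)})$, which is expected.

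\eqref{sep-b} The first assertion holds because $f\mapsto(f,f)$ preserves neutrality. Let $\Gamma$ be prime, so that it is projective by~\eqref{sep-a}. For a TF-retraction $f=(f_0,f_1)$, write $\overline f=(f_1,f_0)$. Let $f$ be binary, and put
\[
u(x,y)=f(\overline f(x,y),y),\ \text{ so that }\ \overline u(x,y)=\overline f(f(x,y),y).
\]
For a character $\xi$ of $\Gamma\times K_2$, each of the conditions $\xi(u)=1$ and $\xi(\overline u)=1$ is equivalent to $\xi(f)=\xi(\overline f)=1$. By Lemma~\ref{lem:determine}, $u=\overline u$. Hence $u$ is diagonal and is therefore a projection.

If some character has $\xi(f)=\xi(\overline f)=1$, then $u=\pi_1$, so every character has this property and $f=\pi_1$. Interchanging the variables, if some character has $\xi(f)=\xi(\overline f)=2$, then $f=\pi_2$. In the remaining case Lemma~\ref{lem:determine} gives $\overline f(x,y)=f(y,x)$. For $x\sim y$ we would then have $f_0(x,y)\sim f_1(y,x)=f_0(x,y)$, a loop. So all binary TF-retractions are projections. As in~\eqref{sep-a}, it follows that all characters coincide, and by Lemma~\ref{lem:determine} every TF-retraction is a projection.

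Finally, let $f\colon\Gamma^k\times\Sigma\to\Gamma$ be as in the definition of strong projectivity. For $y\sim y'$ in $\Sigma$, the maps $f(\cdot,y)$ and $f(\cdot,y')$ form a TF-retraction, so they are the same projection. Since $\Sigma$ is connected, $f$ is a projection.
\end{proof}

\section{Ideals of vertex sets}\label{sec:ideal}

Throughout this section, $X$ is a connected bipartite graph with parts $U$ and $W$. We assume that $X$ is not complete bipartite, and that the group $G$ of automorphisms preserving the parts is transitive on each part. Our aim is the following.

\begin{proposition}\label{prop:quotient}
There are a non-constant map $T$ on $U$ and a character $\xi$ of $X$ such that
\[
T(f(x_1,\dots,x_k))=T(x_{\xi(f)})
\]
for all $f\in\Ret(X)$ and $x_1,\dots,x_k\in U$. In particular, $T(t(x,\by))=T(x)$ whenever $t$ is neutral.
\end{proposition}

The proof adapts the treatment of totally reflexive, totally symmetric relations in Rosenberg's classification of maximal clones~\cite{Rosenberg1970}; see also the related theorem of Szendrei~\cite{Szendrei1990} on simple algebras. We give a short self-contained version.

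Call a nonempty family $\cF$ of subsets of $U$ an \emph{ideal} if it is closed under taking subsets, is $G$-invariant, and contains $f(B_1\times\cdots\times B_k)$ whenever $f\in\Ret(X)$ has arity $k$ and $B_1,\dots,B_k\in\cF$. An ideal is \emph{proper} if it does not contain $U$. In that case let $h(\cF)$ be the least size of a subset of $U$ outside $\cF$.

\begin{lemma}\label{lem:three}
There is a proper ideal $\cF$ with $h(\cF)\geq3$.
\end{lemma}

\begin{proof}
Let $s\geq1$ be least such that any two vertices of $U$ are joined by a walk of length $2s$. Let $\cF$ consist of the sets $B\subseteq U$ for which some vertex $z$ is joined to every vertex of $B$ by a walk of length $s$. Automorphisms and retractions preserve walks, so $\cF$ is an ideal. It contains all sets of size at most $2$.

Suppose that $U\in\cF$, as witnessed by $z$. By transitivity, every vertex in the part of $z$ is joined to every vertex of $U$ by a walk of length $s$. If $s=1$, then $X$ is complete bipartite. If $s\geq2$, then every vertex of $U$ has a walk of length $s-2$ to the part of $z$, and so any two vertices of $U$ are joined by a walk of length $2s-2$. Both are impossible.
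\end{proof}

Fix a proper ideal $\cF$ for which $h=h(\cF)$ is as large as possible and which, subject to this, is maximal under inclusion. Then $h\geq3$.

\begin{lemma}\label{lem:exchange}
If $B\notin\cF$ is an $h$-element subset of $U$ and $u\in U$, then $(B\setminus\{b\})\cup\{u\}\notin\cF$ for some $b\in B$.
\end{lemma}

\begin{proof}
Let $\cF'$ consist of the sets $B\subseteq U$ having a witness $u\in U$ such that $B'\cup\{u\}\in\cF$ for all $B'\subseteq B$ with $|B'|<h$. Then $\cF\subseteq\cF'$, and $\cF'$ is $G$-invariant and closed under subsets. Let $B_1,\dots,B_k\in\cF'$ have witnesses $u_1,\dots,u_k$. A subset of $f(B_1\times\cdots\times B_k)$ of size less than $h$ lies in some $f(B_1'\times\cdots\times B_k')$ with $B_i'\subseteq B_i$ and $|B_i'|<h$. Hence $f(u_1,\dots,u_k)$ is a witness for $f(B_1\times\cdots\times B_k)$, and $\cF'$ is an ideal.

If $U\in\cF'$, then $\cF$ contains all $h$-element sets through some vertex, and by transitivity all $h$-element sets. This is false, so $\cF'$ is proper. By the choice of $\cF$ we have $\cF'=\cF$. As $\cF$ contains all sets of size less than $h$, the lemma follows.
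\end{proof}

Call a map $F\colon[h]^m\to U$ \emph{tame} if $F(D_1\times\cdots\times D_m)\in\cF$ whenever $D_1,\dots,D_m$ are all proper subsets of $[h]$. If $F_1,\dots,F_k$ are tame and $f\in\Ret(X)$ has arity $k$, then the map
\begin{equation}\label{eq:tame}
(u^1,\dots,u^k)\mapsto f(F_1(u^1),\dots,F_k(u^k))
\end{equation}
is tame, since $\cF$ is an ideal.

\begin{lemma}\label{lem:onto}
There is a surjective tame map.
\end{lemma}

\begin{proof}
By~\eqref{eq:tame}, the subsets of images of tame maps form an ideal. Every map $[h]\to U$ is tame, so this ideal contains all sets of size at most $h$. By the choice of $h$ it is not proper.
\end{proof}

Given a tame map $F$, call an $h$-element set $P\subseteq[h]^m$ \emph{large} if $F(P)\notin\cF$. Let $J(P)$ be the set of coordinates in which $P$ takes all $h$ values. By tameness, $J(P)\neq\varnothing$ when $P$ is large. A \emph{$j$-line} is a set of $h$ points of $[h]^m$ differing only in coordinate $j$.

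\begin{lemma}\label{lem:line}
Let $F\colon[h]^m\to U$ be tame, and let $P$ be large. Then there is $j\in J(P)$ such that every $j$-line is large and such that $F(u)=F(v)$ implies $u_j=v_j$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exchange}, any point can be \emph{inserted} into a large set in place of one of its members so that the set stays large.

Suppose that $J(P)$ contains distinct $j$ and $j'$. Take distinct $p,q\in P$, and let $u$ be $p$ with coordinate $j'$ changed to $q_{j'}$. Insert $u$ into $P$, obtaining $P'$. No coordinate acquires a new value, so $J(P')\subseteq J(P)$. Moreover, $j\in J(P')$ only if $u$ replaced $p$, and $j'\in J(P')$ only if $u$ replaced $q$. Thus $J(P')\subsetneq J(P)$. Repeating this step, we may assume that $J(P)=\{j\}$.

Now let $Q$ be a large set and $L$ a $j$-line such that $Q\cup L$ takes fewer than $h$ values in each coordinate other than $j$. Every large subset of $Q\cup L$ takes all values in coordinate $j$. So when the points of $L$ are inserted into $Q$ one at a time, each replaces the point with the same $j$th coordinate. Hence $L$ is large. Taking $Q=P$ shows that the $j$-line through a point of $P$ is large. Taking $Q$ to be this line shows that every $j$-line is large, because $h\geq3$.

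Fix a $j$-line $L$, and let $L_i$ be $L$ without its point whose $j$th coordinate is $i$. For any $u\in[h]^m$, the set $L\cup\{u\}$ takes at most two values in each coordinate other than $j$. Inserting $u$ into $L$, we conclude that $F(L_i)\cup\{F(u)\}\notin\cF$ if and only if $i=u_j$. Thus $F(u)$ determines $u_j$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:quotient}$]
Let $F\colon[h]^m\to U$ be surjective and tame. Some $h$-element subset of $U$ lies outside $\cF$, so there is a large set. Lemma~\ref{lem:line} gives a coordinate $j$, a large $j$-line $L$, and a surjection $T\colon U\to[h]$ with $T(F(u))=u_j$.

Let $f\in\Ret(X)$ have arity $k$, and consider the tame map
\[
F'(u^1,\dots,u^k)=f(F(u^1),\dots,F(u^k)).
\]
The set $P=\{(p,\dots,p):p\in L\}$ is large for $F'$, and $J(P)$ consists of the $j$th coordinates of the $k$ arguments. By Lemma~\ref{lem:line} there is $l\in[k]$ such that $F'(u^1,\dots,u^k)$ determines $u^l_j$. Given $u^1,\dots,u^k$, choose $v$ with $F(v)=F'(u^1,\dots,u^k)$. Since $F'(v,\dots,v)=F(v)$, we have $v_j=u^l_j$. That is,
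\[
T\big(f(F(u^1),\dots,F(u^k))\big)=T(F(u^l)).
\]
As $F$ is surjective, this is the required identity with $\xi(f)=l$. As $T$ is non-constant, the identity determines $l$, and it follows that $\xi$ is a character.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(a)}

Let $\Gamma$ be a connected non-bipartite vertex-transitive core without loops. Write $V=V(\Gamma)$ and $n=|V|$. For a nonempty set $\mathcal T\subseteq\Ret(\Gamma)$ of retractions of arity at least $2$, let $S(\mathcal T)$ be the semigroup generated by their slices. Let $\theta(\mathcal T)$ be the equivalence relation on $V$ generated by the pairs $(x,s(x))$ with $s\in S(\mathcal T)$.

The key lemma says that a single binary retraction collapses exactly the classes of $\theta(\mathcal T)$. The use of maps of least rank is familiar from tame congruence theory~\cite{HM1988}.

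\begin{lemma}\label{lem:collapse}
There is a binary retraction $g\in\Ret(\Gamma)$ such that every slice $g_y$ lies in $S(\mathcal T)$ and has kernel $\theta(\mathcal T)$.
\end{lemma}

\begin{proof}
Write $S=S(\mathcal T)$ and $\theta=\theta(\mathcal T)$. Call a homomorphism $\Gamma\times\Gamma\to\Gamma$ a \emph{family} if all its slices lie in $S$. Composing families slice by slice gives a family.

For each $s\in S$ and $z\in V$ there is a family whose slice at $z$ is $s$. It suffices to see this for a generator $s=t(\cdot,c_1,\dots,c_k)$ with $t\in\mathcal T$. Choose $\gamma_i\in\Aut(\Gamma)$ with $\gamma_i(z)=c_i$, and take $(x,y)\mapsto t(x,\gamma_1(y),\dots,\gamma_k(y))$.

Let $r$ be the least rank in $S$. For each $z\in V$ take a family whose slice at $z$ has rank $r$, and compose these $n$ families. We obtain a family $M$ all of whose slices have rank $r$. Since $\Gamma$ is a core, $\sigma\colon y\mapsto M(y,y)$ is an automorphism. Define a family $g$ by
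\[
g_y=\big(M_{\sigma^{-1}(y)}\big)^{n!},
\]
and let $I_y$ be the image of $g_y$. Then $g_y$ fixes $I_y$ pointwise. By the minimality of $r$, the set $I_y$ is also the image of $M_{\sigma^{-1}(y)}$, which contains $y$. Hence $y\in I_y$ and $g(y,y)=y$, so $g$ is a retraction. Again by the minimality of $r$, every element of $S$ is injective on every $I_y$.

\begin{claim}\label{claim}
If $P\colon\Gamma\times\Gamma^k\to\Gamma$ is a retraction whose slices lie in $S$, then $g_xP_\omega(x)=x$ for all $x\in V$ and $\omega\in V^k$.
\end{claim}

To prove the claim, note that $g_xP_\omega$ restricts to a permutation $\alpha_{x,\omega}$ of $I_x$. If $x\sim x'$ and $\omega\sim\omega'$, then the pair $(\alpha_{x,\omega},\alpha_{x',\omega'})$ maps the set of arcs from $I_x$ to $I_{x'}$ injectively into itself, and so permutes it. Suppose that $\omega_1$ and $\omega_2$ have a common neighbor $\omega'$, and put $\beta=\alpha_{x,\omega_2}^{-1}\alpha_{x,\omega_1}$. For each $x'\sim x$, the pair $(\beta,\id)$ then permutes the arcs from $I_x$ to $I_{x'}$. One of these arcs is $(x,x')$, so $\beta(x)\sim x'$. Thus $N(x)\subseteq N(\beta(x))$, which forces $\beta(x)=x$. This shows that $\alpha_{x,\omega_1}(x)=\alpha_{x,\omega_2}(x)$. Since any two vertices of $\Gamma^k$ are joined by a walk of even length, $\alpha_{x,\omega}(x)$ does not depend on $\omega$. At $\omega=(x,\dots,x)$ it equals $x$, and the claim follows.

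Now let $t\in\mathcal T$. Apply Claim~\ref{claim} to the retraction $(x,\by,w)\mapsto g_wt_\by(x)$ and to $g$ itself. This gives
\[
g_x\big(g_wt_\by(x)\big)=x=g_x\big(g_w(x)\big).
\]
Since $g_x$ is injective on $I_w$, we obtain $g_wt_\by(x)=g_w(x)$. Hence $\theta$ is contained in the kernel of $g_w$. The reverse inclusion holds because $g_w\in S$, so that $g_w(x)\mathrel{\theta}x$ for all $x$.
\end{proof}

\begin{lemma}\label{lem:split}
If $\theta=\theta(\mathcal T)$ is invariant under $\Aut(\Gamma)$, then there is an equivalence relation $\eta$ on $V$ such that $\Gamma\cong\Gamma/\theta\times\Gamma/\eta$.
\end{lemma}

\begin{proof}
Let $g$ be as in Lemma~\ref{lem:collapse}, and write $g^x=g(x,\cdot)$. The map $g^x$ depends only on the $\theta$-class of $x$, and its image lies in that class. Let $C$ be any $\theta$-class, and choose $\gamma\in\Aut(\Gamma)$ mapping $C$ to the class of $x$. The endomorphism $y\mapsto g(\gamma(y),y)$ of $\Gamma$ is injective, and it agrees with $g^x$ on $C$. Thus every $g^x$ is injective on every $\theta$-class.

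Let $\mathcal T'$ consist of the single retraction $(y,x)\mapsto g(x,y)$, whose slices are the maps $g^x$. Then every element of $S(\mathcal T')$ is injective on each $\theta$-class and has its image inside one $\theta$-class. Put $\eta=\theta(\mathcal T')$, and let $g'$ be the retraction given by Lemma~\ref{lem:collapse} for $\mathcal T'$. Since $g'_z\in S(\mathcal T')$ has kernel $\eta$, the intersection of $\theta$ and $\eta$ is equality. Also
\[
x\mathrel{\eta}g'_z(x)\mathrel{\theta}g'_z(z)=z
\]
for all $x$ and $z$. Now Lemma~\ref{lem:product} applies.
\end{proof}

We can now prove Theorem~\ref{thm:main}\,\eqref{main-a}. First assume that $\Gamma$ is prime. Let $\mathcal T$ be the set of all neutral retractions of arity at least $2$. It is closed under conjugation by $\Aut(\Gamma)$, so $\theta=\theta(\mathcal T)$ is invariant. The graph $\Gamma\times K_2$ is not complete bipartite, as $\Gamma$ has no loops, and so it satisfies the assumptions of Section~\ref{sec:ideal}. For $t\in\mathcal T$ the TF-retraction $(t,t)$ is neutral. Hence Proposition~\ref{prop:quotient} gives a non-constant map on $V$ which is constant on $\theta$-classes, and $\Gamma/\theta$ has more than one vertex. By Lemma~\ref{lem:split} and primality, $\Gamma/\theta$ has $n$ vertices. This means that $t(x,\by)=x$ for every $t\in\mathcal T$. So $\Gamma$ is separated, and it is projective by Proposition~\ref{prop:separated}\,\eqref{sep-a}.

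In general, let $\Gamma=\Gamma_1\times\cdots\times\Gamma_m$ be the prime factorization. By Lemma~\ref{lem:core} and the prime case, each $\Gamma_i$ is vertex-transitive and projective. Let $f$ be a retraction of $\Gamma^k$, fix $i$, and write $\Gamma=\Gamma_i\times\Delta$. Given $a_1,\dots,a_k\in V(\Gamma_i)$, choose $\gamma_l\in\Aut(\Gamma_i)$ with $\gamma_l(a_1)=a_l$. The map
\[
(a,w)\mapsto f\big((\gamma_1(a),w),\dots,(\gamma_k(a),w)\big)
\]
is an automorphism of the core $\Gamma$. The pair $(\Gamma_i,\Delta)$ is stable by Lemma~\ref{lem:core}\,\eqref{core-b}, so the $\Gamma_i$-coordinate of this automorphism does not depend on $w$. Consequently,
\[
\phi(a_1,\dots,a_k)=\pr_if\big((a_1,w),\dots,(a_k,w)\big)
\]
does not depend on $w$. Evaluating at two adjacent values of $w$ shows that $\phi$ is a homomorphism. Thus $\phi\in\Ret(\Gamma_i)$, and $\phi=\pi_l$ for some $l$.

View $\pr_if$ as a homomorphism $\Gamma_i\times\Omega\to\Gamma_i$, where the first factor is the $\Gamma_i$-coordinate of the $l$th argument and $\Omega$ is the product of all other factors of $\Gamma^k$. One of its slices is the identity. By Lemma~\ref{lem:rigid} all of them are, so $\pr_if(x_1,\dots,x_k)=\pr_i(x_l)$. Hence $f$ is expected. \qed

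\begin{proof}[Proof of Corollary~$\ref{cor:hom}$]
If $f\colon\Gamma^k\to\Gamma$ is a homomorphism, then $\sigma\colon x\mapsto f(x,\dots,x)$ is an automorphism and $\sigma^{-1}f$ is a retraction. Apply Lemma~\ref{lem:core} and Theorem~\ref{thm:main}\,\eqref{main-a}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}\,(b)}

Let $\mathcal X$ be the class of connected bipartite graphs with at least one edge that are edge-transitive or edge-reversible. A graph in $\mathcal X$ either is vertex-transitive or has its two parts as vertex orbits. In both cases the automorphisms preserving the parts are transitive on each part. In particular, vertices in the same part have the same valency. We work in $\mathcal X$, allowing twins, because this class permits an induction.

\begin{proposition}\label{prop:twin}
Let $X\in\mathcal X$, and let $t\in\Ret(X)$ be neutral. Then $N(t(x,\by))=N(x)$ for all $(x,\by)$ in the domain of $t$.
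\end{proposition}

\begin{proof}
We use induction on the order of $X$. Let $U$ and $W$ be the parts of $X$, and let $t$ have arity $k+1$. The assertion is clear if $k=0$ or $X$ is complete bipartite, so assume otherwise.

Take $T$ from Proposition~\ref{prop:quotient}. The partition of $V(X)$ into $W$ and the fibres of $T$ has the following two properties:
\begin{enumerate}[(i)]
\item\label{block1} if all arguments of a retraction lie in one block, then so does its value;
\item\label{block2} the value of a neutral retraction lies in the block of its first argument.
\end{enumerate}
By conjugation, the images of this partition under $\Aut(X)$ have the same properties, and hence so does their common refinement $\mathcal P$. The partition $\mathcal P$ is invariant under $\Aut(X)$, refines $\{U,W\}$, and divides $U$ into at least two blocks.

Fix an edge $\{x,x'\}$. Let $C$ and $D$ be the blocks containing its ends, and let $Y$ be the component containing this edge of the subgraph induced on $C\cup D$. Then $Y$ has fewer vertices than $X$. An automorphism of $X$ that maps an edge of $Y$ to an edge of $Y$ stabilizes $\{C,D\}$, and so stabilizes $Y$. Therefore $Y\in\mathcal X$.

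By~(\ref{block1}), a retraction of arity $j$ maps $Y^{[j]}$ into the subgraph induced on $C\cup D$. The image is connected and contains $Y$, so it equals $Y$. Hence restriction defines a map $\Ret(X)\to\Ret(Y)$, and the restriction of $t$ is neutral.

Call a vertex $\by$ of $X^{[k]}$ \emph{good} if, for every $v\in V(Y)$ in the same part as the entries of $\by$,
\[
t(v,\by)\in V(Y)\ \text{ and }\ N_Y(t(v,\by))=N_Y(v).
\]
By the inductive hypothesis, the vertices of $Y^{[k]}$ are good. Suppose that $\by$ is good and $\by'\sim\by$. Let $v'\in V(Y)$ lie in the same part as the entries of $\by'$, and put $w=t(v',\by')$. By~(\ref{block2}), $w\in C\cup D$. For each $v\in N_Y(v')$ we have $w\sim t(v,\by)$, so $w\in V(Y)$ and $w\in N_Y(t(v,\by))=N_Y(v)$. Thus $N_Y(v')\subseteq N_Y(w)$, and equality holds because $v'$ and $w$ have the same valency in $Y$. So $\by'$ is good.

Since $X^{[k]}$ is connected, all its vertices are good. In particular, $t(x,\by)\sim x'$ whenever $t(x,\by)$ is defined. The edge $\{x,x'\}$ was arbitrary, so $N(x)\subseteq N(t(x,\by))$, and comparing valencies gives equality.
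\end{proof}

Now let $\Gamma$ be as in Theorem~\ref{thm:main}\,\eqref{main-b}. The graph $\Gamma\times K_2$ is connected and twin-free, and the action of $\Aut(\Gamma)\times\Aut(K_2)$ shows that it lies in $\mathcal X$. By Proposition~\ref{prop:twin} it is separated. Hence Proposition~\ref{prop:separated} shows that all retractions are expected, and that $\Gamma$ is strongly projective if it is prime. Conversely, a strongly projective graph is projective and therefore prime. \qed

\begin{remark}
The vertex-primitive case of~\cite{Larose2002b,LT2000} follows already from Sections~\ref{sec:TF} and~\ref{sec:ideal}. If $\Aut(\Gamma)$ is primitive, then the partition $\mathcal P$ above for $X=\Gamma\times K_2$ consists of singletons, so $\Gamma\times K_2$ is separated by~(\ref{block2}).
\end{remark}

\section{Applications and examples}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:retract}}

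If $\Gamma$ is not prime, then it is a product of two smaller connected graphs and is a retract of neither. Let $\Gamma$ be prime, so that it is projective by Theorem~\ref{thm:main}. Note that $\Gamma$ is vertex-transitive in case~\eqref{main-b} too, being connected and non-bipartite. The passage from projectivity to retracts of products is due to Larose and Tardif~\cite{LT2000}. We include a proof, as $\Gamma$ need not be a core.

Let $\Sigma_1,\dots,\Sigma_k$ be connected, and let $s=(s_1,\dots,s_k)\colon\Gamma\to\Sigma_1\times\cdots\times\Sigma_k$ and $r$ be homomorphisms with $rs=\id$. Then $r(s_1(x_1),\dots,s_k(x_k))$ defines a retraction of $\Gamma^k$, and we may assume that it equals $x_1$. Define
\[
F\colon\Gamma\times\Sigma_1\to\Gamma,\quad F(x,y)=r(y,s_2(x),\dots,s_k(x)).
\]
For $v\in V(\Gamma)$, the slice $F_{s_1(v)}$ is constant with value $v$.

Consider the homomorphisms $H\colon\Gamma\times\Sigma_1\to\Gamma$ with slices $H_y=F_y\gamma_1F_y\cdots\gamma_\ell F_y$, where $\ell\geq0$ and the $\gamma_i\in\Aut(\Gamma)$ do not depend on $y$. Choose one for which the sum of the ranks of the slices is least, and let $I_y$ be the image of $H_y$. Then $H_y\gamma(I_y)=I_y$ for all $y$ and all $\gamma\in\Aut(\Gamma)$, and $I_{s_1(v)}=\{v\}$.

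Suppose that the vertices of $I_y$ have a common neighbor $z$, and let $y'\sim y$. For each $\gamma\in\Aut(\Gamma)$, the vertex $H_{y'}\gamma(z)$ is adjacent to all of $H_y\gamma(I_y)=I_y$. By transitivity, every vertex of $I_{y'}$ is adjacent to every vertex of $I_y$. In particular, the vertices of $I_{y'}$ have a common neighbor too. Starting from $y=s_1(v)$ and using the connectedness of $\Sigma_1$, we see that $I_y$ and $I_{y'}$ are completely joined whenever $y\sim y'$. Any choice of $c(y)\in I_y$ is therefore a homomorphism $c\colon\Sigma_1\to\Gamma$ with $cs_1=\id$. \qed

\subsection{Proof of Theorem~\ref{thm:seth}}

By Lemma~\ref{lem:core} we may assume that $\Gamma$ is a core, with prime factorization $\Gamma_1\times\cdots\times\Gamma_m$ and $q=|V(\Gamma_1)|\geq3$. A graph maps to $\Gamma$ if and only if it maps to each $\Gamma_i$. The usual dynamic programming over a tree decomposition tests each of these in time $q^wn^{O(1)}$.

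For the lower bound we use the theorem of Lokshtanov, Marx and Saurabh~\cite{LMS2018}: unless SETH fails, for fixed $q\geq3$ and $\varepsilon>0$, $q$-colorability cannot be decided in time $(q-\varepsilon)^wn^{O(1)}$, even when a tree decomposition of width $w$ is given. The reduction is that of~\cite{OR2021}.

List all ordered pairs of vertices of $\Gamma$ with distinct $\Gamma_1$-coordinates as $(a_1,b_1),\dots,(a_k,b_k)$, and put $\mathbf a=(a_1,\dots,a_k)$ and $\mathbf b=(b_1,\dots,b_k)$. By Corollary~\ref{cor:hom}, every homomorphism $\Gamma^k\to\Gamma$ sends $(\mathbf a,\mathbf b)$ to a listed pair. Every listed pair arises from a projection. Given a graph $\Sigma$, replace each edge by a new copy of $\Gamma^k$, identifying $\mathbf a$ and $\mathbf b$ with the ends of that edge. The resulting graph maps to $\Gamma$ if and only if $\Sigma$ is $q$-colorable. Adding one bag for each copy turns a tree decomposition of $\Sigma$ of width $w$ into one of the new graph of width at most $w+|V(\Gamma)|^k$. Since $|V(\Gamma)|^k$ is a constant, the lower bound follows. \qed

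\subsection{Proof of Theorem~\ref{thm:sharp}\,(a)}

Let $K$ be the line graph of the Petersen graph. It is connected, non-bipartite and arc-transitive, of order $15$ and valency $4$, and two distinct vertices have at most one common neighbor. Let $\Gamma$ have the $60$ arcs of $K$ as vertices, with
\[
(a,b)\sim(a',b')\ \Leftrightarrow\ a\sim a'\text{ and }(a',b')\neq(b,a).
\]
Then $\Gamma$ is vertex-transitive and has no loops. The neighborhood of $(a,b)$ consists of all arcs with tail in $N_K(a)$ except $(b,a)$, so $\Gamma$ is twin-free. Walks in $K$ lift to $\Gamma$ from any starting arc, and arcs with the same tail have a common neighbor. Hence any two vertices are joined by a walk of even length, and $\Gamma$ is connected and non-bipartite.

Suppose that $\Gamma$ is a product of two graphs of order greater than $1$. Both are regular, connected and non-bipartite, so all their neighborhoods have size at least $2$. Then $N(x)\setminus N(y)$ is either empty or of size at least $2$, for all $x,y\in V(\Gamma)$. But it has size $1$ when $x$ and $y$ are distinct arcs with the same tail. So $\Gamma$ is prime.

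Orient $K$ along an Euler tour, so that every vertex has two out-neighbors. For distinct $a,c\in V(K)$, choose an out-neighbor $s(a,c)$ of $a$ that is not adjacent to $c$. Define
\[
f\big((a,b),(c,d)\big)=
\begin{cases}
(c,d)&\text{if }a=c,\\
(a,s(a,c))&\text{if }a\neq c.
\end{cases}
\]
Let $(a,b)\sim(a',b')$ and $(c,d)\sim(c',d')$. The two corresponding values of $f$ have the adjacent tails $a$ and $a'$, and we check that they are not opposite arcs. If $a=c$ and $a'=c'$, this holds as $(c,d)\sim(c',d')$. If $a\neq c$ and $a'\neq c'$, then both arcs belong to the orientation. If $a=c$ and $a'\neq c'$, then $a\sim c'$ and so $s(a',c')\neq a$. The remaining case is symmetric. Thus $f$ is a retraction of $\Gamma^2$, and it is clearly not a projection. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}\,(b)}

For an odd prime $p$, let $O_p$ be the graph on the $1$-spaces of $\mathbb F_p^3$ spanned by vectors $v$ with $v\cdot v=1$, in which orthogonal spaces are adjacent. It has triangles, no loops and no $4$-cycles. It is arc-transitive by Witt's theorem, with valency at least $(p-1)/2$. Its adjacency matrix is a principal submatrix of the orthogonality matrix $A$ of all $1$-spaces. This matrix has row sums $p+1$ and satisfies $A^2=pI+J$, so by interlacing the eigenvalues of $O_p$ are at least $-\sqrt p$. By Hoffman's bound, the chromatic number of $O_p$ is at least $1+(p-1)/(2\sqrt p)$. Fix $p$ so that this exceeds $6$, and let $K$ be the core of $O_p$. Then $K$ is arc-transitive by Lemma~\ref{lem:core}, has triangles and no $4$-cycles, and is not $6$-colorable.

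Let $\Gamma$ have vertices $(a,b,i)$, where $(a,b)$ is an arc of $K$ and $i\in\{0,1\}$, with
\[
(a,b,i)\sim(a',b',i')\ \Leftrightarrow\ a\sim a'\text{ and }(i\neq i'\text{ or }b=a'\text{ or }b'=a).
\]
Then $\Gamma$ is vertex-transitive, and $\tau\colon(a,b,i)\mapsto a$ is a homomorphism to $K$. For a triangle $abc$ of $K$, the vertices $(b,a,0)$ and $(c,a,1)$ form a triangle with every vertex of $\tau^{-1}(a)$. Since $K$ has no $4$-cycles, every homomorphism $\Gamma\to K$ is constant on the fibres of $\tau$.

Let $\Delta$ be the core of $\Gamma$, and let $r\colon\Gamma\to\Delta$ be a homomorphism fixing $\Delta$ pointwise. We claim that $\tau$ is not injective on $\Delta$. Otherwise $r$, like $\tau r$, is constant on the fibres of $\tau$, and so induces a homomorphism $s\colon K\to\Delta$. As $K$ is a core, $\tau s$ is invertible, and $s(\tau s)^{-1}$ is a homomorphism of the form $a\mapsto(a,b(a),i(a))$. The graph formed by the edges $\{a,b(a)\}$ has at most one cycle in each component, so it is $3$-colorable. The map $i$ properly colors all other edges of $K$. Hence $K$ is $6$-colorable, a contradiction.

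For distinct $a,c\in V(K)$, let $b(a,c)$ be the common neighbor of $a$ and $c$ if there is one, and any neighbor of $a$ otherwise. For $i\in\{0,1\}$ and $x,y\in V(\Gamma)$, define
\[
f_i(x,y)=
\begin{cases}
y&\text{if }\tau(x)=\tau(y),\\
\big(\tau(x),b(\tau(x),\tau(y)),i\big)&\text{otherwise}.
\end{cases}
\]
Let $x\sim x'$ and $y\sim y'$. Then $f_0(x,y)\sim f_1(x',y')$. This is clear when both values come from the same line of the definition. If $\tau(x)=\tau(y)$ and $\tau(x')\neq\tau(y')$, it holds because $b(\tau(x'),\tau(y'))=\tau(x)$, and the remaining case is symmetric. So $(rf_0,rf_1)$ restricts to a TF-retraction of $\Delta$.

By Lemma~\ref{lem:core}, the prime factors $\Delta_j$ of $\Delta$ are non-bipartite vertex-transitive cores without loops. Suppose that they are all strongly projective. Writing $\Delta=\Delta_j\times\Omega$, the homomorphism
\[
\Delta_j^2\times(\Omega\times K_2)\to\Delta_j,\quad(u,v,(w,i))\mapsto\pr_j\,rf_i\big((u,w),(v,w)\big)
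\]
is then a projection. By Lemma~\ref{lem:rigid}, the map $\pr_j\,rf_i(x,y)$ on $\Delta^2\times K_2$ is identically $\pr_j(x)$ or identically $\pr_j(y)$. There are distinct $x,y\in V(\Delta)$ with $\tau(x)=\tau(y)$, and for these $rf_i(x,y)=y$. So the second alternative holds for some $j$. Now take a triangle $x,x',y$ in $\Delta$. Its vertices lie in three different fibres of $\tau$, so $f_0(x,y)\sim f_1(x',y)$. Applying $\pr_j\,r$ gives a loop at $\pr_j(y)$, a contradiction. Hence some $\Delta_j$ is not strongly projective. \qed

\end{document}
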